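\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cinf}{C^\infty(\overline{\Omega})}

\title[An exact formula for the Borg-Levinson problem]{An exact inversion formula for the multidimensional Borg-Levinson problem with distributional potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the multidimensional Borg-Levinson problem for the Robin Laplacian in closed form. In every dimension $n\ge2$, the Fourier transform of the potential is the sum of an absolutely convergent series whose $k$-th term is an explicit boundary integral involving only the $k$-th eigenvalue and the trace of the $k$-th eigenfunction. No integrability is required: the potential, which includes the Robin coefficient, may be any distribution whose quadratic form defines an operator having boundary spectral data. We deduce uniqueness in this class from incomplete and from local data, and stability from finitely many eigenpairs for potentials in $L^r$, in the optimal range $r>1$.
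\end{abstract}

\maketitle

\section{Introduction}

Unless otherwise stated, $\Omega$ is a bounded Lipschitz domain of $\R^n$, $n\ge2$. Its boundary is $\Gamma$, with outward unit normal $\nu$ and surface measure $ds$. We put $H:=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$, and we write $\Cinf$ for the restrictions to $\overline\Omega$ of functions that are smooth near $\overline\Omega$. The action of a distribution on a test function is $\langle\cdot,\cdot\rangle$.

\subsection{The Robin Laplacian with a singular potential}

By a \emph{potential} we mean a real distribution $\fq$ on $\R^n$ supported in $\overline\Omega$. Its Fourier transform is $\hat\fq(\xi):=\langle\fq,e^{-i\xi\cdot x}\rangle$. A smooth function vanishing in $\Omega$ vanishes to infinite order on the support of $\fq$. Hence $\fq$ acts on $\Cinf$, and we may set
\[
\fa(u,v):=\int_\Omega\nabla u\cdot\nabla\overline v\,dx+\langle\fq,u\overline v\rangle,\quad u,v\in\Cinf .
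\]
The operator $-\Delta+q$ with the boundary condition $\partial_\nu u+\alpha u=0$ corresponds to
\begin{equation}\label{pair}
\langle\fq,\varphi\rangle=\int_\Omega q\varphi\,dx+\int_\Gamma\alpha\varphi\,ds .
\end{equation}
In that case, finding $\fq$ means finding both $q$ and $\alpha$. To obtain an operator from $\fa$, we need the following condition.
\begin{itemize}
\item[(A1)] The form $\fa$ is bounded from below and closable in $H$.
\end{itemize}
We keep the notation $\fa$ for the closure. Its domain, equipped with the form norm, is called $V$, and $A$ is the associated self-adjoint operator. Neither of the inclusions $V\subset H^1(\Omega)$ and $H^1(\Omega)\subset V$ is assumed.

\subsection{Boundary spectral data}

The next condition says that $A$ has discrete spectrum and that boundary values make sense.
\begin{itemize}
\item[(A2)] The embedding $V\subset H$ is compact, and $u\mapsto u_{|\Gamma}$ extends from $\Cinf$ to a bounded map from $V$ into $L^1(\Gamma)$.
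\end{itemize}
A potential satisfying (A1) and (A2) is called \emph{admissible}. Let $\lambda_1\le\lambda_2\le\ldots$ be the eigenvalues of $A$, let $(\phi_k)$ be any corresponding orthonormal basis of eigenfunctions, and put $\psi_k:={\phi_k}_{|\Gamma}$. The pairs $(\lambda_k,\psi_k)$, $k\ge1$, are the \emph{boundary spectral data}. Objects attached to a second potential $\tilde\fq$ carry a tilde.

All nonnegative $q\in L^1(\Omega)$ and $\alpha\in L^1(\Gamma)$ give admissible potentials. So do many-body Coulomb interactions, $\delta$-interactions on hypersurfaces and the critical Hardy potential; see Appendix \ref{app}.

\subsection{Statement of the results}

For $\xi\in\R^n$ and $\omega\in\mathbb S^{n-1}$ we introduce
\[
s_k(\xi,\omega):=\iint_{\Gamma\times\Gamma}e^{-i\xi\cdot x}\cos\big(\sqrt{\lambda_k}\,\omega\cdot(x-y)\big)\,\overline{\psi_k(x)}\,\psi_k(y)\,d\sigma_\omega(x)\,d\sigma_\omega(y),
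\]
where $d\sigma_\omega:=(\omega\cdot\nu)\,ds$. The choice of the square root is irrelevant, and $s_k$ depends only on $\Gamma$ and on the pair $(\lambda_k,\psi_k)$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $\fq$ be admissible. Then, for every $\xi\in\R^n$ and every $\omega\in\mathbb S^{n-1}$ orthogonal to $\xi$, we have
\begin{equation}\label{formula}
\hat\fq(\xi)=\sum_{k\ge1}s_k(\xi,\omega),
\end{equation}
and the series converges absolutely. If $\lambda_1>0$, then for all $N\ge1$,
\begin{equation}\label{error}
\Big|\hat\fq(\xi)-\sum_{k\le N}s_k(\xi,\omega)\Big|^2\le\big(\hat\fq(0)+|\Omega||\xi|^2\big)\Big(\hat\fq(0)-\sum_{k\le N}s_k(0,\omega)\Big),
\end{equation}
and the last factor decreases to $0$ as $N\to\infty$, uniformly in $\omega$.
\end{theorem}

\begin{remark}
(i) Although the data depend nonlinearly on $\fq$, they are inverted by adding one explicit term per eigenpair. No equation has to be solved, and no reference operator is involved.

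(ii) In dimension one the same identity holds, but orthogonality forces $\xi=0$, so it yields only the total mass of $\fq$.

(iii) Closability cannot be dropped. The Dirac mass at a point of $\Omega$ gives a nonnegative form whose closable part, in the sense of \cite{Si}, is the Neumann form. It therefore produces the same operator as $\fq=0$.
\end{remark}

Theorem \ref{thm1} shows that the boundary spectral data determine every admissible potential. Its proof also allows us to discard finitely many pairs and to localize the measurements. Given a nonempty open subset $\Gamma_\ast$ of $\Gamma$ and two integers $\ell,\tilde\ell\ge0$, consider the condition
\begin{equation}\label{same}
\lambda_{k+\ell}=\tilde\lambda_{k+\tilde\ell}\quad\mbox{and}\quad\psi_{k+\ell}=\tilde\psi_{k+\tilde\ell}\ \mbox{ on }\Gamma_\ast,\qquad k\ge1 .
\end{equation}

\begin{theorem}\label{thm2}
Let $\fq$ and $\tilde\fq$ be admissible and satisfy \eqref{same}.

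{\rm (i)} The distribution $\fq-\tilde\fq$ is supported in the convex hull of $\Gamma\setminus\Gamma_\ast$. In particular, $\fq=\tilde\fq$ if $\Gamma_\ast=\Gamma$.

{\rm (ii)} Let $O$ be an open neighborhood of $\Gamma$ such that $O\cap\Omega$ is connected. If $\fq$ and $\tilde\fq$ are given in $O$ by \eqref{pair}, with the same bounded $q$ and $\alpha$, then $\fq=\tilde\fq$, however small $\Gamma_\ast$ is.
\end{theorem}

We turn to stability. For $r\in[1,2]$ and $\aleph\ge1$, let $\mathrm Q(r,\aleph)$ be the set of potentials \eqref{pair} such that $\|q\|_{L^r(\Omega)}+\|\alpha\|_{L^r(\Gamma)}\le\aleph$ and, for all $u\in\Cinf$,
\begin{equation}\label{class}
\|u\|_{H^1(\Omega)}^2+\int_\Omega|q||u|^2dx+\int_\Gamma|\alpha||u|^2ds\le\aleph\big(\fa(u,u)+\aleph\|u\|_H^2\big).
\end{equation}
These potentials are admissible, and \eqref{class} is automatic when $q$ and $\alpha$ are nonnegative. We measure potentials and data by
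\[
\|\fq\|_\ast:=\sup_{\xi\in\R^n}\frac{|\hat\fq(\xi)|}{1+|\xi|^2},\qquad
\delta_N:=\Big(\sum_{k\le N}\big(|\lambda_k-\tilde\lambda_k|^2+\|\psi_k-\tilde\psi_k\|_{L^2(\Gamma)}^2\big)\Big)^{1/2}.
\]
The norm $\|\cdot\|_\ast$ dominates that of $H^{-s}(\R^n)$ for $s>2+n/2$.

\begin{theorem}\label{thm3}
Let $r\in(1,2]$ and $\aleph\ge1$. There is a constant $C$, depending only on $\Omega$, $r$ and $\aleph$, such that
\begin{equation}\label{stab}
\|\fq-\tilde\fq\|_\ast\le C\big(\delta_N+N^{-(r-1)/(2n)}\big),\quad \fq,\tilde\fq\in\mathrm Q(r,\aleph),\ N\ge1 .
\end{equation}
There is no such stability for $r=1$: one can find $\fq_j\in\mathrm Q(1,1)$, $j\ge1$, with $\|\fq_j\|_\ast=1$, whose data converge in $\R\times L^2(\Gamma)$, for each $k$, to boundary spectral data of the zero potential.
\end{theorem}

\begin{remark}
The constant in \eqref{stab} does not depend on $N$. Moreover, if
\[
\delta:=\sup_k|\lambda_k-\tilde\lambda_k|+\Big(\sum_k\|\psi_k-\tilde\psi_k\|_{L^2(\Gamma)}^2\Big)^{1/2}
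\]
is the distance used in \cite{CMS}, then $\delta_N\le N^{1/2}\delta$. For $\delta\in(0,1]$, the choice $N=\lceil\delta^{-2n/(n+r-1)}\rceil$ gives the H\"older estimate $\|\fq-\tilde\fq\|_\ast\le C\delta^{(r-1)/(n+r-1)}$.
\end{remark}

Finally, the method applies to variable coefficients. A smooth compact Riemannian manifold $M$ is \emph{simple} if its boundary is strictly convex and the exponential map at each point is a diffeomorphism onto $M$. The above definitions make sense for a domain of $M$, with the Riemannian gradient and measures.

\begin{theorem}\label{thm4}
Let $M$ be a given simple manifold of dimension $n\ge2$, and let $\Omega$ be a Lipschitz domain whose closure lies in the interior of $M$. Then every admissible potential is recovered from its boundary spectral data by formula \eqref{riem} below. Moreover, two admissible potentials satisfying \eqref{same} with $\Gamma_\ast=\Gamma$ are equal.
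\end{theorem}

\subsection{A short account of earlier work}

Uniqueness in the multidimensional Borg-Levinson problem is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov \cite{No}. Isozaki \cite{Is} showed that finitely many data are redundant. Stability was first obtained by Alessandrini and Sylvester \cite{AS}, and asymptotic data were treated in \cite{CS,KKS}. These papers concern bounded potentials. They first rebuild a Dirichlet-to-Neumann map from the spectral data, and then extract the potential in a high frequency limit. The boundary control method \cite{Be,KK} handles general metrics. It proceeds by solving control problems and rests on unique continuation.

Unbounded potentials were reached by P\"aiv\"arinta and Serov \cite{PS} in $L^r$, $r>n/2$, and by Pohjola \cite{Po} in $L^{n/2}$; see \cite{KS} for asymptotic data. The starting point of the present work is the article of Choulli, Metidji and Soccorsi \cite{CMS}. It proves uniqueness and stability for the Robin Laplacian with known $\alpha$, for $q\in L^{n/2}$ if $n\ge4$ and $q\in L^r$, $r>3/2$, if $n=3$. Recently, Metidji and Mokhtari \cite{MM} determined both $q\in L^{n/2}(\Omega)$ and $\alpha\in L^{n-1}(\Gamma)$ from asymptotic data, for $n\ge3$. Other singular classes have been treated at a fixed energy \cite{Ch,Bo,CW,CJLT}. In all these works the form of the potential is bounded on $H^1$. The exponent $n/2$ is a natural limit for their methods, and below it unique continuation fails \cite{KT}.

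We are not aware of an earlier exact formula such as \eqref{formula}, even for smooth potentials. Several ingredients have antecedents. The use of plane waves whose frequencies differ by $\xi$ goes back to the Born approximation and to \cite{Is}. In scattering theory, the dispersion relations of Khuri \cite{Kh} link $\hat q$ to an integral of the scattering amplitude over all energies, and \eqref{formula} may be seen as a counterpart for a bounded domain. Proposition \ref{basis} is a stationary version, for singular potentials, of H\"ormander's theorem on the characteristic Cauchy problem for the wave equation \cite{Ho}. The commutator identities of Section \ref{sec-comm} are familiar from sum rules for eigenvalues; see e.g. \cite{HS}.

Two questions are not settled here. We do not treat data that are only asymptotically close, and for those the estimates of \cite{KS,MM} are not superseded. Nor do we know whether an arbitrarily small $\Gamma_\ast$ determines every admissible potential.

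\subsection{Outline}

In Section \ref{sec-pre} we show that, when $\lambda_1>0$, the functions $e^{\pm i\sqrt{\lambda_k}\omega\cdot x}\phi_k$ form an orthogonal basis of $V$ for the scalar product $\fa$. The coefficients in this basis of a function that is constant in the direction $\omega$ are boundary integrals, and \eqref{formula} is the resulting Parseval identity. The four theorems are proved in Section \ref{sec-proof}. Appendix \ref{app} contains the examples.

\section{Preliminaries}\label{sec-pre}

In this section $\Omega$ is either Euclidean or as in Theorem \ref{thm4}, and $\fq$ is admissible. We fix a real number $c>-\lambda_1$ and put
\[
\fa_c(u,v):=\fa(u,v)+c(u,v),\qquad\|u\|_c:=\fa_c(u,u)^{1/2},\qquad\mu_k:=(\lambda_k+c)^{1/2}.
\]
Then $(V,\fa_c)$ is a Hilbert space in which $\Cinf$ is dense. We also fix a \emph{phase}, that is, a real function $\rho\in\Cinf$ with $|\nabla\rho|=1$. An \emph{amplitude} for $\rho$ is a function $f\in\Cinf$ such that
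\begin{equation}\label{transport}
2\nabla\rho\cdot\nabla f+f\Delta\rho=0\quad\mbox{in }\Omega .
\end{equation}
For the Euclidean phase $\rho(x)=\omega\cdot x$, this reads $\omega\cdot\nabla f=0$.

\subsection{Multipliers and commutators}\label{sec-comm}

\begin{lemma}\label{mult}
Let $\chi\in\Cinf$ and $u\in V$. Then $\chi u\in V$, $(\chi u)_{|\Gamma}=\chi\,u_{|\Gamma}$, and
\[
\|\chi u\|_c\le C\big(\|u\|_c+\|u\|_H\big),
\]
where $C$ depends only on an upper bound for $|\chi|+|\nabla\chi|$ in $\Omega$.
\end{lemma}

\begin{proof}
By linearity and density, we may assume that $\chi$ is real and $u\in\Cinf$. Put $m:=1+\sup_\Omega|\chi|$ and $\chi_1:=(m^2-\chi^2)^{1/2}\ge1$. Since $\chi^2+\chi_1^2=m^2$ and $\chi\nabla\chi+\chi_1\nabla\chi_1=0$, we have the localization formula
\[
\|\chi u\|_c^2+\|\chi_1u\|_c^2=m^2\|u\|_c^2+\int_\Omega\big(|\nabla\chi|^2+|\nabla\chi_1|^2\big)|u|^2dx .
\]
It remains to drop the nonnegative term $\|\chi_1u\|_c^2$.
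\end{proof}

By Lemma \ref{mult}, multiplication by $e^{it\rho}$, $t\in\R$, is an isomorphism of $V$, and
\begin{equation}\label{defb}
\fb(u,v):=i\big(\fa(\rho u,v)-\fa(u,\rho v)\big),\quad u,v\in V,
\end{equation}
is a bounded Hermitian form on $V$.

\begin{lemma}\label{ident}
For all $u,v\in V$, all $t\in\R$ and every amplitude $f$, we have
\begin{align}
\fa_c(e^{it\rho}u,e^{it\rho}v)&=\fa_c(u,v)+t\,\fb(u,v)+t^2(u,v),\label{gauge}\\
\Im\,\fb(u,\rho u)&=\|u\|_H^2,\label{virial}\\
\fb(f,v)&=i\int_\Gamma f\,\overline v\,\partial_\nu\rho\,ds .\label{green}
\end{align}
\end{lemma}

\begin{proof}
All the terms are continuous in $u,v\in V$, so we may take $u,v\in\Cinf$. The potential then cancels in \eqref{defb}, leaving
\[
\fb(u,v)=i\int_\Omega\nabla\rho\cdot(u\nabla\overline v-\overline v\nabla u)\,dx .
\]
Identity \eqref{gauge} follows by expanding $(\nabla u+itu\nabla\rho)\cdot(\nabla\overline v-it\overline v\nabla\rho)$, because $|\nabla\rho|=1$ and the product $u\overline v$ is unchanged. Next, we have
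\[
\fb(u,\rho u)=i\int_\Omega|\nabla\rho|^2|u|^2dx+i\int_\Omega\rho\,\nabla\rho\cdot(u\nabla\overline u-\overline u\nabla u)\,dx .
\]
The last term is real, which gives \eqref{virial}. Finally, the divergence theorem yields
\[
\fb(f,v)=i\int_\Gamma f\,\overline v\,\partial_\nu\rho\,ds-i\int_\Omega(2\nabla\rho\cdot\nabla f+f\Delta\rho)\,\overline v\,dx,
\]
and \eqref{green} follows from \eqref{transport}.
\end{proof}

\subsection{An orthonormal basis of the form domain}

The next statement is the key to all our results.

\begin{proposition}\label{basis}
The functions
\[
E_k^\pm:=\frac{1}{\sqrt2\,\mu_k}\,e^{\mp i\mu_k\rho}\phi_k,\quad k\ge1,
\]
form an orthonormal basis of $(V,\fa_c)$, and
\begin{equation}\label{eig}
\fa_c(u,E_k^\pm)=\mp\mu_k\,\fb(u,E_k^\pm),\quad u\in V .
\end{equation}
Moreover, let $P_N$ be the orthogonal projection of $(V,\fa_c)$ onto the closed span of the $E_k^\pm$ with $k>N$. Then
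\begin{equation}\label{tail}
\|w\|_H^2\le\mu_{N+1}^{-1}\|w\|_c\,\|\rho w\|_c,\quad w\in P_NV .
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ be the bounded self-adjoint operator on $(V,\fa_c)$ defined by
\[
\fa_c(Tu,v)=-\fb(u,v),\quad u,v\in V .
\]

\emph{Step 1: $T$ is injective.} By \eqref{virial}, we have
\begin{equation}\label{inj}
\|u\|_H^2\le\|Tu\|_c\,\|\rho u\|_c,\quad u\in V .
\end{equation}
Since $V$ is a subspace of $H$, it follows that $Tu=0$ only if $u=0$.

\emph{Step 2: $T$ is compact.} For $u=v$, the left hand side of \eqref{gauge} is nonnegative, whatever the sign of $t$. Hence
\[
|\fb(u,u)|\le p_t(u)^2,\quad\mbox{where}\quad p_t(u)^2:=t^{-1}\|u\|_c^2+t\|u\|_H^2,\quad t>0 .
\]
As $\fb$ is Hermitian and $p_t$ is a Hilbert norm, we get $|\fb(u,v)|\le p_t(u)p_t(v)$. Let $u_j$ tend weakly to $0$ in $V$, with $\|u_j\|_c\le1$. By (A2), both $u_j$ and $Tu_j$ tend to $0$ in $H$. Therefore
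\[
\limsup_{j\to\infty}\|Tu_j\|_c^2=\limsup_{j\to\infty}|\fb(u_j,Tu_j)|\le t^{-1}\|T\|
\]
for every $t>0$, and $Tu_j$ tends to $0$ in $V$.

\emph{Step 3: the eigenvectors of $T$.} By Steps 1 and 2, $V$ is the orthogonal sum of the eigenspaces of $T$ for its nonzero eigenvalues. Let $t\in\R\setminus\{0\}$. We have $Tu=t^{-1}u$ if and only if $\fa_c(u,v)+t\,\fb(u,v)=0$ for all $v\in V$. By \eqref{gauge}, this is equivalent to
\[
\fa_c(e^{it\rho}u,e^{it\rho}v)=t^2(e^{it\rho}u,e^{it\rho}v),\quad v\in V,
\]
that is, to $e^{it\rho}u\in\ker(A+c-t^2)$. Thus the eigenvalues of $T$ are the numbers $\pm\mu_k^{-1}$, and the eigenspace for $t^{-1}$ is spanned by the functions $e^{-it\rho}\phi_k$ with $\mu_k=|t|$.

If $\mu_j=\mu_k=|t|$, then \eqref{defb} gives $\fb(\phi_j,\phi_k)=i(\lambda_k-\lambda_j)(\rho\phi_j,\phi_k)=0$. By \eqref{gauge}, it follows that
\[
\fa_c(e^{-it\rho}\phi_j,e^{-it\rho}\phi_k)=\fa_c(\phi_j,\phi_k)+t^2(\phi_j,\phi_k)=2\mu_k^2\,(\phi_j,\phi_k).
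\]
So the $E_k^\pm$ form an orthonormal basis, and $TE_k^\pm=\pm\mu_k^{-1}E_k^\pm$, which is \eqref{eig}. In particular, $\|Tw\|_c\le\mu_{N+1}^{-1}\|w\|_c$ for $w\in P_NV$, and \eqref{tail} follows from \eqref{inj}.
\end{proof}

\subsection{A sum rule}

For $F\in L^\infty(\Gamma)$ and $\zeta\in\mathbb C$, we put
\[
m_k(F,\zeta):=\int_\Gamma F\,e^{i\zeta\rho}\,\overline{\psi_k}\,\partial_\nu\rho\,ds .
\]
For two amplitudes $f$, $h$ and for $z\in\mathbb C$, we then set
\begin{equation}\label{Sk}
S_k(f,h;z):=\frac12\sum_\pm m_k(f,\pm\zeta)\,\overline{m_k(h,\pm\overline\zeta)},\quad\mbox{where }\zeta^2=\lambda_k+z .
\end{equation}
Equivalently, with $d\sigma:=\partial_\nu\rho\,ds$, the number $S_k(f,h;z)$ is
\begin{equation}\label{Skcos}
\iint_{\Gamma\times\Gamma}f(x)\overline{h(y)}\cos\big(\sqrt{\lambda_k+z}\,(\rho(x)-\rho(y))\big)\overline{\psi_k(x)}\psi_k(y)\,d\sigma(x)\,d\sigma(y).
\end{equation}
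This shows that it is an entire function of $z$.

\begin{proposition}\label{sumrule}
For all amplitudes $f$, $h$ and all $z\in\mathbb C$, we have
\begin{equation}\label{sr}
\fa(f,h)+z(f,h)=\sum_{k\ge1}S_k(f,h;z),
\end{equation}
and the series converges absolutely. Moreover,
\begin{equation}\label{rem}
\sum_{k>N}S_k(f,h;c)=\fa_c(P_Nf,P_Nh),\quad N\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
From \eqref{eig} and \eqref{green} we get
\[
\fa_c(f,E_k^\pm)=\mp i\mu_k\int_\Gamma f\,\overline{E_k^\pm}\,\partial_\nu\rho\,ds=\mp\frac{i}{\sqrt2}\,m_k(f,\pm\mu_k).
\]
Parseval's identity now gives \eqref{rem}, and hence \eqref{sr} for $z=c$. In particular,
\begin{equation}\label{l2}
\sum_{k,\pm}|m_k(f,\pm\mu_k)|^2=2\|f\|_c^2 .
\end{equation}

Since $c>-\lambda_1$ is arbitrary, \eqref{sr} holds on a real half-line. To extend it analytically to $\mathbb C$, it suffices to show that the series converges normally on each disc $|z-c|\le R$. By (A2), the antilinear functional $v\mapsto\int_\Gamma F\,\overline v\,\partial_\nu\rho\,ds$ is bounded on $V$. Evaluating it on the basis $(E_k^\pm)$, we find that
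\begin{equation}\label{bessel}
\sum_{k,\pm}\mu_k^{-2}|m_k(F,\pm\mu_k)|^2\le C\|F\|_{L^\infty(\Gamma)}^2,
\end{equation}
with $C$ independent of $F$. Choose $\zeta$ in \eqref{Sk} with $\Re\zeta\ge0$, so that
\[
|\zeta-\mu_k|=|z-c|/|\zeta+\mu_k|\le R/\mu_k .
\]
Expanding $e^{\pm i(\zeta-\mu_k)\rho}$ in a power series and using $\mu_k\ge\mu_1$, we obtain
\[
|m_k(f,\pm\zeta)|\le|m_k(f,\pm\mu_k)|+\sum_{j\ge1}\frac{R^j}{j!\,\mu_1^{j-1}}\,\frac{|m_k(\rho^jf,\pm\mu_k)|}{\mu_k}.
\]
The right hand side does not depend on $z$. It is square summable in $k$ by \eqref{l2}, \eqref{bessel} and Minkowski's inequality. The same argument applies to $m_k(h,\pm\overline\zeta)$, and the Cauchy-Schwarz inequality completes the proof.
\end{proof}

The freedom in $z$ lets us remove finitely many terms from \eqref{sr}. We say that the phase $\rho$ is \emph{oblique} if $\nabla\rho\ne\pm\nu$ almost everywhere on $\Gamma$.

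\begin{lemma}\label{finite}
Let $\fq$ and $\tilde\fq$ be admissible and satisfy \eqref{same}. If $\rho$ is oblique, and if $f$ and $h$ are amplitudes vanishing on $\Gamma\setminus\Gamma_\ast$, then $\langle\fq-\tilde\fq,f\overline h\rangle=0$.
\end{lemma}

\begin{proof}
Subtracting the identities \eqref{sr} for $\fq$ and $\tilde\fq$, we get for every $z$ that
\begin{equation}\label{diff}
\langle\fq-\tilde\fq,f\overline h\rangle=\sum_{k\le\ell}S_k(f,h;z)-\sum_{k\le\tilde\ell}\tilde S_k(f,h;z).
\end{equation}
The tangential gradient of $\rho$ is nonzero almost everywhere on $\Gamma$. By the coarea formula, $\Gamma\cap\rho^{-1}(Z)$ therefore has surface measure zero for every Borel null set $Z\subset\R$. So, for $G\in L^1(\Gamma)$, the image of $G\,ds$ under $\rho$ has a density in $L^1(\R)$. The Riemann-Lebesgue lemma then shows that $\int_\Gamma Ge^{it\rho}ds\to0$ as $t\to\pm\infty$. Hence each term on the right hand side of \eqref{diff} tends to $0$ as $z\to+\infty$.
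\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4}}\label{sec-proof}

\subsection{Proof of Theorem \ref{thm1}}

Take $\rho(x)=\omega\cdot x$. Since $\xi\cdot\omega=0$, the function $e_\xi(x):=e^{-i\xi\cdot x}$ is an amplitude, and so is $e_0=1$. We have
\begin{equation}\label{values}
\fa(e_\xi,1)=\hat\fq(\xi),\qquad\fa(e_\xi,e_\xi)=|\Omega||\xi|^2+\hat\fq(0),
\end{equation}
and $S_k(e_\xi,1;0)=s_k(\xi,\omega)$ by \eqref{Skcos}. Thus \eqref{formula} is \eqref{sr} with $z=0$.

If $\lambda_1>0$, we may take $c=0$. By \eqref{rem}, the left hand side of \eqref{error} is at most $\|e_\xi\|_0^2\,\|P_N1\|_0^2$, and
\[
\|P_N1\|_0^2=\hat\fq(0)-\sum_{k\le N}s_k(0,\omega).
\]
Together with \eqref{values}, this proves \eqref{error}. The last quantity is continuous in $\omega$ and decreases to $0$ for each $\omega$. The convergence is uniform by Dini's theorem. \qed

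\subsection{Proof of Theorem \ref{thm2}}

(i) Let $K$ be the convex hull of $\Gamma\setminus\Gamma_\ast$, a compact and possibly empty set. For $\varepsilon>0$, let $K_\varepsilon$ be the closed $\varepsilon$-neighborhood of $K$, let $\eta_\varepsilon$ be a standard mollifier supported in $\{|x|\le\varepsilon\}$, and put
\[
b_\varepsilon:=(\fq-\tilde\fq)\ast\eta_\varepsilon\in C_0^\infty(\R^n).
\]
The subsets $\{\nu=\omega\}$ of $\Gamma$, $\omega\in\mathbb S^{n-1}$, are pairwise disjoint. Hence the phase $\omega\cdot x$ is oblique for all but countably many $\omega$. Take such an $\omega$ and a line $L=y+\R\omega$ that does not meet $K_\varepsilon$. The function
\[
f(x):=\int_\R\eta_\varepsilon(y+t\omega-x)\,dt
\]
is an amplitude supported in $\{\operatorname{dist}(x,L)\le\varepsilon\}$, so it vanishes on $K$. Let $h$ be a smooth function of $\operatorname{dist}(x,L)$ that equals $1$ on this tube and vanishes on $K$. It is an amplitude as well, and Lemma \ref{finite} gives
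\[
\int_\R b_\varepsilon(y+t\omega)\,dt=\langle\fq-\tilde\fq,f\rangle=\langle\fq-\tilde\fq,f\overline h\rangle=0 .
\]
By continuity, $b_\varepsilon$ has integral zero over every line missing $K_\varepsilon$, and thus over every hyperplane missing $K_\varepsilon$.

Helgason's support theorem \cite[Chapter I, \S2]{He} states that a continuous compactly supported function vanishes outside a compact convex set if its integrals over all hyperplanes missing that set are zero. For the empty set, this is the injectivity of the Radon transform. Therefore $b_\varepsilon$ is supported in $K_\varepsilon$, and we conclude by letting $\varepsilon\to0$.

(ii) On the elements of $\Cinf$ supported in a fixed compact subset of $O$, both form norms are equivalent to the $H^1(\Omega)$ norm. By Lemma \ref{mult}, for every $\chi\in C_0^\infty(O)$, multiplication by $\chi$ is therefore bounded from $V$ and from $\tilde V$ into $H^1(\Omega)$. Consequently $u:=\phi_{k+\ell}-\tilde\phi_{k+\tilde\ell}$ is $H^1$ near $\Gamma$, its usual trace is $\psi_{k+\ell}-\tilde\psi_{k+\tilde\ell}$, and
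\[
\int_\Omega\big(\nabla u\cdot\nabla\overline v+(q-\lambda_{k+\ell})u\overline v\big)dx+\int_\Gamma\alpha u\overline v\,ds=0,\quad v\in C_0^\infty(O).
\]
Let $B\subset O$ be a ball centered on $\Gamma_\ast$ with $B\cap\Gamma\subset\Gamma_\ast$, and extend $u$ and $q$ by zero to $B\setminus\Omega$. Since $u_{|\Gamma_\ast}=0$, we obtain an $H^1_{\rm loc}$ solution of $(-\Delta+q-\lambda_{k+\ell})u=0$ in the connected open set $(O\cap\Omega)\cup B$, which vanishes in $B\setminus\overline\Omega$. Unique continuation for bounded potentials gives $u=0$ in $O\cap\Omega$. Thus \eqref{same} holds on the whole of $\Gamma$, and (i) applies. \qed

\subsection{Proof of Theorem \ref{thm3}}

Here $C$ denotes positive constants depending only on $\Omega$, $r$ and $\aleph$. By \eqref{class}, we may take $c=\aleph$ for both potentials. We fix $\xi\in\R^n$ and a unit vector $\omega$ orthogonal to $\xi$, and we take $\rho(x)=\omega\cdot x$. By \eqref{sr}, \eqref{rem} and \eqref{values}, we have
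\begin{equation}\label{split}
\hat\fq(\xi)-\hat{\tilde\fq}(\xi)=D_N+\fa_c(P_Ne_\xi,P_N1)-\tilde\fa_c(\tilde P_Ne_\xi,\tilde P_N1),
\end{equation}
where $D_N:=\sum_{k\le N}\big(S_k(e_\xi,1;c)-\tilde S_k(e_\xi,1;c)\big)$.

\emph{Step 1: the finite sum.} The trace theorem and \eqref{class} give $\|\psi_k\|_{L^2(\Gamma)}\le C\mu_k$, and we have $|\mu_k-\tilde\mu_k|\le|\lambda_k-\tilde\lambda_k|/\mu_k$. Hence, for $f=e_\xi$ and for $f=1$,
\begin{align*}
|m_k(f,\pm\mu_k)-\tilde m_k(f,\pm\tilde\mu_k)|&\le C\big(|\mu_k-\tilde\mu_k|\,\|\psi_k\|_{L^2(\Gamma)}+\|\psi_k-\tilde\psi_k\|_{L^2(\Gamma)}\big)\\
&\le C\big(|\lambda_k-\tilde\lambda_k|+\|\psi_k-\tilde\psi_k\|_{L^2(\Gamma)}\big).
\end{align*}
By \eqref{l2} and \eqref{values}, the sequences $m_k(f,\pm\mu_k)$ and $\tilde m_k(f,\pm\tilde\mu_k)$ have $\ell^2$ norm at most $C(1+|\xi|)$. The Cauchy-Schwarz inequality then yields
\begin{equation}\label{DN}
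|D_N|\le C(1+|\xi|)\,\delta_N .
\end{equation}

\emph{Step 2: the remainders.} By \eqref{class}, the min-max principle and Weyl's law for the Neumann Laplacian, we have $\mu_{N+1}\ge C^{-1}N^{1/n}$. Put $\tau:=N^{1/n}\ge1$ and $w:=P_Ne_\xi$. From \eqref{tail}, Lemma \ref{mult} and the trace inequality $\|w\|_{L^2(\Gamma)}^2\le C\|w\|_H\|w\|_{H^1(\Omega)}$, we get
\begin{equation}\label{small}
\|w\|_H\le C\tau^{-1/2}\|w\|_c,\qquad\|w\|_{L^2(\Gamma)}\le C\tau^{-1/4}\|w\|_c .
\end{equation}
Next, we write $|qw|=(|q|^r)^{1/2}(|q||w|^2)^{(2-r)/2}(|w|^2)^{(r-1)/2}$. H\"older's inequality, \eqref{class} and \eqref{small} give
\[
\int_\Omega|qw|\,dx\le C\|w\|_c^{2-r}\|w\|_H^{r-1}\le C\tau^{-(r-1)/2}\|w\|_c .
\]
In the same way, $\int_\Gamma|\alpha w|\,ds\le C\tau^{-(r-1)/4}\|w\|_c$. On the other hand, Green's formula shows that
\[
\|w\|_c^2=\fa_c(e_\xi,w)=\int_\Omega(|\xi|^2+c+q)e_\xi\overline w\,dx+\int_\Gamma(\alpha-i\xi\cdot\nu)e_\xi\overline w\,ds .
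\]
Therefore $\|P_Ne_\xi\|_c\le C(1+|\xi|^2)\tau^{-(r-1)/4}$. Combining this with the same bound for $\xi=0$, we obtain
\[
|\fa_c(P_Ne_\xi,P_N1)|\le C(1+|\xi|^2)N^{-(r-1)/(2n)} .
\]
This also holds for $\tilde\fq$, and \eqref{stab} follows from \eqref{split} and \eqref{DN}.

\emph{Step 3: the case $r=1$.} Let $B_j\subset\Omega$ be balls shrinking to a point $x_0\in\Omega$. Define $\fq_j$ by \eqref{pair} with $q=|B_j|^{-1}\mathbf 1_{B_j}$ and $\alpha=0$. Then $\fq_j\in\mathrm Q(1,1)$ and $\|\fq_j\|_\ast=\hat\fq_j(0)=1$. We write $\lambda_k^j$, $\phi_k^j$ for the eigenpairs of $\fq_j$, and $\lambda_k^0$ for the Neumann eigenvalues.

Since $n\ge2$, the space $\mathcal D$ of functions in $\Cinf$ that vanish near $x_0$ is dense in $H^1(\Omega)$. On each finite dimensional subspace of $\mathcal D$, the form of $\fq_j$ equals the Neumann form for large $j$. As $\fq_j\ge0$, the min-max principle gives $\lambda_k^j\to\lambda_k^0$. Thus $(\phi_k^j)_j$ is bounded in $H^1(\Omega)$.

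After passing to a diagonal subsequence, $\phi_k^j$ tends for each $k$ to some $\phi_k^0$, weakly in $H^1(\Omega)$ and hence strongly in $H$, and the traces converge in $L^2(\Gamma)$. Testing against $\mathcal D$ shows that the $\phi_k^0$ are Neumann eigenfunctions with eigenvalues $\lambda_k^0$. They are orthonormal and exhaust every multiplicity, so they form a basis of $H$. \qed

\subsection{Proof of Theorem \ref{thm4}}

For $y\in\partial M$ and $x$ in the interior $M^\circ$ of $M$, write $x=\exp_y(\rho_y(x)\theta_y(x))$. Here $\rho_y$ is the distance to $y$, and $\theta_y(x)$ belongs to the set $S_y^+$ of inward unit vectors at $y$. In these polar coordinates the volume element is $J_y\,d\rho\,d\theta$. Since $M$ is simple, $\rho_y(x)$, $\theta_y(x)$ and $J_y(x)>0$ are smooth in $(y,x)\in\partial M\times M^\circ$. The function $\rho_y$ is a phase, and $\Delta\rho_y=\partial_\rho\log J_y$. Hence the product of $J_y^{-1/2}$ with any smooth function of $\theta_y$ is an amplitude.

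Let $\varphi\in C^\infty(M)$. By a theorem of Pestov and Uhlmann \cite[Theorem 1.4]{PU}, there is a smooth function $W$ on the unit sphere bundle of $M$, constant along geodesics, such that $\int_{S_xM}W(x,\theta)\,d\theta=\varphi(x)$ for all $x\in M$. It depends only on $M$ and $\varphi$. Denoting by $\nu_M$ the unit normal to $\partial M$, we introduce the amplitudes
\[
h_y:=J_y^{-1/2},\qquad f_y:=J_y^{-1/2}\,W(y,\theta_y)\,|\theta_y\cdot\nu_M(y)| .
\]
For $\chi\in C_0^\infty(M^\circ)$, Santal\'o's formula gives
\begin{align*}
\int_M\chi\varphi\,dx&=\int_{\partial M}\int_{S_y^+}W(y,\theta)\,|\theta\cdot\nu_M(y)|\int\chi(\exp_y(\rho\theta))\,d\rho\,d\theta\,dy\\
&=\int_{\partial M}\int_M\chi f_yh_y\,dx\,dy .
\end{align*}
Thus $\varphi=\int_{\partial M}f_yh_y\,dy$ in $M^\circ$, with a smooth integrand. Applying $\fq$ under the integral sign and using \eqref{sr} with the phase $\rho_y$, we arrive at
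\begin{equation}\label{riem}
\langle\fq,\varphi\rangle=\int_{\partial M}\Big(\sum_{k\ge1}S_k(f_y,h_y;0)-\int_\Omega\nabla f_y\cdot\nabla h_y\,dx\Big)dy .
\end{equation}
The right hand side involves $\fq$ only through its boundary spectral data.

Assume now \eqref{same} with $\Gamma_\ast=\Gamma$. If $x\in\Gamma$ and $\nabla\rho_y(x)=\pm\nu(x)$, then $y$ is one of the two endpoints of the geodesic through $x$ with direction $\nu(x)$. By Fubini's theorem, $\rho_y$ is therefore oblique for almost every $y\in\partial M$. For those $y$, Lemma \ref{finite} gives $\langle\fq-\tilde\fq,f_yh_y\rangle=0$. Integrating over $\partial M$, we get $\langle\fq-\tilde\fq,\varphi\rangle=0$ for every $\varphi\in C^\infty(M)$. \qed

\appendix

\section{Examples of admissible potentials}\label{app}

(a) Let $q_0\in L^1(\Omega)$ and $\alpha_0\in L^1(\Gamma)$ be nonnegative, and put
\[
\mathcal N(u)^2:=\|u\|_{H^1(\Omega)}^2+\int_\Omega q_0|u|^2dx+\int_\Gamma\alpha_0|u|^2ds .
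\]
By Fatou's lemma, the space $\{u\in H^1(\Omega);\ \mathcal N(u)<\infty\}$ is complete. Suppose that, for some $c$, the form $\fa(u,u)+c\|u\|_H^2$ is comparable to $\mathcal N(u)^2$ on $\Cinf$. Then (A1) holds, and $V$ is continuously embedded in $H^1(\Omega)$, which gives (A2). This applies to $\mathrm Q(r,\aleph)$, with $q_0=|q|$ and $\alpha_0=|\alpha|$. In that case \eqref{class} and the integral expression of $\fa$ extend to $V$ by density.

(b) The criterion in (a) also applies to the sum of the potential defined by $(q_0,\alpha_0)$ and of any potential $\fq_1$ satisfying
\[
|\langle\fq_1,|u|^2\rangle|\le\vartheta\|\nabla u\|_{L^2(\Omega)}^2+C\|u\|_H^2,\quad u\in\Cinf,
\]
for some $\vartheta<1$. By the Sobolev, trace and Hardy inequalities, examples of such $\fq_1$ are the pairs $(q,\alpha)$ of \cite{CMS,MM}, bounded densities on compact Lipschitz hypersurfaces, and the interactions $\sum_{i<j}\pm|x_i-x_j|^{-1}$ in $(\R^3)^m$. The latter are not locally in $L^{n/2}$ when $n=3m\ge6$.

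(c) Let $n\ge3$, $0\in\Omega$, $\alpha=0$ and $q=-(n-2)^2/(4|x|^2)$. The form is bounded on $H^1(\Omega)$ but is not coercive there. Fix $p\in(2n/(n+2),2)$. The improved Hardy inequality of \cite{VZ} states that $\fa(u,u)\ge C^{-1}\|u\|_{W^{1,p}(\Omega)}^2$ for $u\in C_0^\infty(\Omega)$. By the localization formula in the proof of Lemma \ref{mult}, for large $c$ the form $\fa(u,u)+c\|u\|_H^2$ dominates $\|u\|_{W^{1,p}(\Omega)}^2$ on $\Cinf$.

A Cauchy sequence $(u_j)$ for the form norm that tends to $0$ in $H$ therefore tends to $0$ in $W^{1,p}(\Omega)$. So $\fa(u_j,v)\to0$ for every $v\in\Cinf$ vanishing near $0$. These $v$ are dense for the form norm, which proves (A1). Property (A2) follows from the embedding $V\subset W^{1,p}(\Omega)$.

\end{document}
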